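# King's formula and Rees' theorem for modules of arbitrary colength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson, Lärkäng, Nkunzimana and Wulcan proved that if a morphism $g$ of Hermitian vector bundles on a manifold is injective outside a point, then the mass of the residue current $M^g$ is a Buchsbaum–Rim multiplicity. We remove the hypothesis on $g$ and allow singular spaces. The Lelong numbers of $M^g$ are the generalized Buchsbaum–Rim multiplicities of Callejas-Bedregal and Jorge Pérez, which answers a question of those four authors. The coefficients of the fixed part of $M^g$ are $j$-multiplicities. We then prove that these multiplicities characterize integral dependence for modules of full rank. This fails for modules of smaller rank, and we give a corrected criterion valid for all modules.

## 1. Introduction

### 1.1. The currents and the multiplicities

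Let $X$ be a reduced complex space of pure dimension $d$. Let $g\colon E\to F$ be a holomorphic morphism of Hermitian vector bundles on $X$, with $r=\operatorname{rank}E\ge1$. Put
$$N=d+r-1,\qquad \mathcal K=\operatorname{Im}g^*\subset\mathcal O(E^*),\qquad \mathcal M=\mathcal O(E^*)/\mathcal K .$$
The support $Z$ of $\mathcal M$ is the set where $g$ is not injective. Andersson [A] introduced a closed current $M^g=M^g_0+\dots+M^g_d$ supported on $Z$, with $M^g_k$ of bidegree $(k,k)$. His definition, recalled in §3, also makes sense for singular $X$.

Let $\Sigma$ be the nowhere dense analytic set where the rank of $g$ is not locally constant, and put
$$\widetilde M^g=\mathbf 1_\Sigma M^g .$$
If $g$ is generically injective, then $\Sigma=Z$ and $\widetilde M^g=M^g$.

Throughout, $(R,\mathfrak m)$ is an equidimensional, universally catenary Noetherian local ring of dimension $d$, for example $\mathcal O_{X,x}$. Let $S=R[T_1,\dots,T_r]$ and let $K\subset S_1=R^r$ be a submodule. Products are taken in $S$. Set
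$$G(K)=\bigoplus_{a,b\ge0}G_{a,b},\qquad G_{a,b}=K^bS_a/K^{b+1}S_{a-1},\qquad G^+(K)=\bigoplus_{a\ge1,\ b\ge 0}G_{a,b},$$
where $S_{-1}=0$. Thus $G(K)=\operatorname{gr}_{KS}S$, and we grade it by $a+b$. For $s,n\gg0$ we have a polynomial
$$\ell\big(G^+(K)_n/\mathfrak m^sG^+(K)_n\big)=\sum_{i=0}^{d}c_i(K)\,\frac{s^i\,n^{N-i}}{i!\,(N-i)!}+\text{terms of lower degree}. \tag{1}$$

The $c_i(K)$ are the generalized Buchsbaum–Rim multiplicities of Callejas-Bedregal and Jorge Pérez [CP2], denoted $c^\sharp_i$ in [CP1, §4]. For $r=1$ they form the Achilles–Manaresi multiplicity sequence [AM]. The number $c_0(K)$ is the $j$-multiplicity $j(K)$ of Ulrich and Validashti [UV]. If $R^r/K$ has finite length, the left side of (1) is $\ell(S_n/K^n)$, so $c_0(K)$ is the Buchsbaum–Rim multiplicity $e_{BR}(R^r/K)$.

Let $G^{\rm tor}(K)\subset G^+(K)$ consist of the elements that vanish after localization at every minimal prime of $R$. For reduced $R$ this is the $R$-torsion submodule. Define $\tilde c_i(K)$ by (1) with $G^{\rm tor}(K)$ in place of $G^+(K)$.

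For a minimal prime $\mathfrak q$, let $K(\mathfrak q)$ be the image of $K$ in $(R/\mathfrak q)^r$. We call the ranks of the $K(\mathfrak q)$ the *generic ranks* of $K$. If they all equal $r$, that is, if $\dim R^r/K<d$, we say that $K$ has *full rank*. In that case $G^{\rm tor}=G^+$ and $\tilde c_i=c_i$.

Recall that $K\subset K'$ is a *reduction* if $K'^{\,n+1}=KK'^{\,n}$ for some $n$.

### 1.2. Previous results

For $r=1$, Andersson, Samuelsson Kalm, Wulcan and Yger [ASWY] identified the Lelong numbers of $M^g$ with the multiplicity sequence and proved a generalized King formula.

For general $r$ and smooth $X$, Andersson [A] showed that $\operatorname{mult}_xM^g_k$ depends only on $\mathcal M$. The main theorem of [ALNW] states that
$$M^g=e_{BR}(\mathcal M_x)[x]\qquad\text{if } Z=\{x\}.$$
For general $Z$, that paper gives intersection formulas for $\operatorname{mult}_xM^g_k$ and asks how these numbers compare with the $c_i$ [ALNW, §1 and §4.1].

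For ideals, the multiplicity sequence characterizes reductions. This is due to Gaffney and Gassler [GG] in the analytic case and to Polini, Trung, Ulrich and Validashti [PTUV] in general. Cid-Ruiz and Cutkosky [CC] recently refined the underlying specialization theorem by identifying a Segre number that must jump.

For modules of arbitrary colength, the criteria known to me use other data:

- $j$-multiplicities at all primes [UV];
- relative invariants of the pair $K\subset K'$ [C, Q];
- in the analytic case, Gaffney's sequence [G], which does not specialize to the multiplicity sequence of an ideal;
- a grading [Gr].

One can also apply [PTUV] to the ideal $KS$ in dimension $d+r$, which again gives different invariants.

The $c_i(K)$ are invariant under reduction [CP2]. The converse was asserted in the preprint [CP1, Theorem 1.5] whenever $\operatorname{ht}KS>0$, but it is not among the main results of the published paper [CP2]. Example 6.1 shows that it is false in that generality.

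### 1.3. New results

For an irreducible analytic set $V\subset X$, let $\mathcal K_V$ and $\mathcal M_V$ be the localizations of $\mathcal K_x$ and $\mathcal M_x$ at the prime ideal of any branch of $V$ at any point $x\in V$.

**Theorem A.** *Let $X$ be reduced of pure dimension $d$, and let $g\colon E\to F$ be any holomorphic morphism of Hermitian vector bundles.*

1. *For all $x\in X$ and $0\le k\le d$,*
$$\operatorname{mult}_xM^g_k=c_{d-k}(\mathcal K_x),\qquad \operatorname{mult}_x\widetilde M^g_k=\tilde c_{d-k}(\mathcal K_x).$$
2. *For every irreducible analytic set $V$ of codimension $k$,*
$$\mathbf 1_VM^g_k=j(\mathcal K_V)\,[V].$$
3. *If $k_0=\operatorname{codim}Z$, then $M^g_k=0$ for $k<k_0$, and*
$$M^g_{k_0}=\sum_Ve_{BR}(\mathcal M_V)\,[V],$$
*where $V$ runs over the components of $Z$ of codimension $k_0$.*

The main theorem of [ALNW] is part 3 for $X$ smooth and $Z=\{x\}$. Part 1 answers their question.

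**Theorem B.** *Let $K\subset K'\subset R^r$ have the same generic ranks. Let $W\subset\operatorname{Spec}R$ be the closed set of primes $\mathfrak p$ such that $K_{\mathfrak p}$ is not a reduction of $K'_{\mathfrak p}$.*

1. *If $W=\emptyset$, then $\tilde c_i(K)=\tilde c_i(K')$ for all $i$.*
2. *If $W\neq\emptyset$ and $w=\dim W$, then $\tilde c_i(K)\ge\tilde c_i(K')$ for $i>w$, and*
$$\tilde c_w(K)\ \ge\ \tilde c_w(K')+\sum_{\mathfrak p\in W,\ \dim R/\mathfrak p=w}e(R/\mathfrak p),$$
*where $e$ is the Hilbert–Samuel multiplicity.*

*Consequently, an arbitrary inclusion $K\subset K'\subset R^r$ is a reduction if and only if the generic ranks and all the $\tilde c_i$ agree. If $K$ has full rank, then*
$$K\text{ is a reduction of }K'\iff c_i(K)=c_i(K')\text{ for all }i\iff c_i(K)\le c_i(K')\text{ for all }i .$$

Together, the two theorems show that Lelong numbers at a single point decide whether one morphism is locally bounded by another.

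**Corollary C.** *Let $g\colon E\to F$ and $g'\colon E\to F'$ be morphisms, let $h=(g,g')\colon E\to F\oplus F'$, and let $x\in X$. The following are equivalent.*

1. *There is a constant $C$ with $|g'\alpha|\le C|g\alpha|$ for all $\alpha\in E$ over a neighborhood of $x$.*
2. *The morphisms $g$ and $h$ have the same generic rank on each branch of $X$ at $x$, and $\operatorname{mult}_x\widetilde M^g_k=\operatorname{mult}_x\widetilde M^h_k$ for all $k$.*

*If $g$ is generically injective, condition 2 says simply that $\operatorname{mult}_xM^g_k=\operatorname{mult}_xM^h_k$ for all $k$.*

Several ideas come from earlier work. The grading of $G(K)$ is the internal grading of [UV]. Section 3 starts from the blowup formula of [ALNW]. The family $K+uK'$ in §5 is the analogue of the one used for ideals in [GG, PTUV]. As in [CC], we consider the components over the special parameter whose images have the largest dimension.

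## 2. Cycles and polar multiplicities

An integral scheme $Y$ of finite type over $R$ *lies over* $\mathfrak p$ if its generic point maps to $\mathfrak p$. It is *dominant* if $\mathfrak p$ is a minimal prime. Write $Y_{\mathfrak p}$ for its fibre over $\mathfrak p$, and set
$$\dim Y=\dim R/\mathfrak p+\dim Y_{\mathfrak p}.$$
Since $R$ is universally catenary, prime divisors of $Y$ have dimension $\dim Y-1$. For $Y$ proper over $R$, this is the Krull dimension. We use cycles as in [St].

Let $R[y]$ be a standard graded polynomial ring in finitely many variables, and let $\mathbb P_R=\operatorname{Proj}R[y]$. Let $M$ be a finitely generated graded $R[y]$-module whose sheaf has support of dimension at most $N$, and write $[M]$ for its $N$-cycle. For $s,n\gg0$,
$$\ell(M_n/\mathfrak m^sM_n)=\sum_{i=0}^Nm_i(M)\frac{s^in^{N-i}}{i!\,(N-i)!}+\text{terms of lower degree}.$$
The $m_i(M)$ are the polar multiplicities of Kleiman and Thorup [KT, §8]. The following facts hold for any $N\geq 0$; see [C, Lemmas 2.3 and 2.4, Theorem 2.5, Proposition 2.10].

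- **(P1)** The $m_i(M)$ are nonnegative and additive in exact sequences. They vanish if the support has dimension less than $N$. Thus $m_i$ is a linear function of the cycle $[M]$.
- **(P2)** If $Y\subset\mathbb P_R$ is integral of dimension $N$, then $m_0(Y)=\deg Y$ if $Y$ lies over $\mathfrak m$, and $m_0(Y)=0$ otherwise.
- **(P3)** If $R/\mathfrak m$ is infinite and $l$ is a general linear form, then the sheaf of $M/lM$ has support of dimension at most $N-1$. For $i<N$ we have $m_i(M/lM)=m_i(M)$, where the left side is formed with $N-1$ in place of $N$.

Write $R(u)=R[u]_{\mathfrak mR[u]}$. The extension $R\to R(u)$ does not change the lengths above.

**Lemma 2.1.**

(a) *Let $Y\subset\mathbb P_R$ be integral of dimension $N$, lying over $\mathfrak p$, and let $v=\dim R/\mathfrak p$. Then $m_i(Y)=0$ for $i>v$, and $m_v(Y)=e(R/\mathfrak p)\deg Y_{\mathfrak p}$.*

(b) *Let $C\subset\mathbb P_R$ be integral of dimension $N+1$, lying over $\mathfrak p$, and let $\varphi\ne0$ be a rational function on $C$. Then $m_i(\operatorname{div}_C\varphi)=0$ for $i\ge\dim R/\mathfrak p$.*

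(c) *Let $B$ be a graded quotient of $R[u][y]$, where $\deg u=0$. Put $B^0=B/uB$ and $B^\eta=B\otimes_{R[u]}R(u)$. If $\operatorname{Proj}B^0$ and $\operatorname{Proj}B^\eta$ have dimension at most $N$, then $m_i(B^0)\ge m_i(B^\eta)$ for all $i$.*

*Proof.* (a) Let $B$ be the homogeneous coordinate ring of $Y$. For fixed large $n$, the Hilbert–Samuel polynomial of the $R/\mathfrak p$-module $B_n$ has leading term $e(R/\mathfrak p)\operatorname{rank}(B_n)\,s^v/v!$. The function $n\mapsto\operatorname{rank}B_n$ is the Hilbert function of $Y_{\mathfrak p}$, which has dimension $N-v$. Compare coefficients.

(b) By (a), only the case $i=\dim R/\mathfrak p$ needs proof, and only the components lying over $\mathfrak p$ contribute. Their total contribution is $e(R/\mathfrak p)$ times the degree of a principal divisor on the projective variety $C_{\mathfrak p}$. This degree is zero.

(c) After an extension $R\to R(u')$, we may assume that $\kappa=R/\mathfrak m$ is infinite. A nonzero polynomial over $\kappa(u)$ is nonzero on a dense open set of $\kappa$-points. So a linear form with coefficients in $R$ can be chosen general for both $B^0$ and $B^\eta$. Applying (P3) $N-i$ times, we reduce to $N=i$.

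Now $m_i(M)=\lim_{s\to\infty} i!\,s^{-i}\ell(M_n/\mathfrak m^sM_n)$ for any fixed large $n$. The module $H=(B_n/\mathfrak m^sB_n)_{(\mathfrak m,u)}$ is finite over the one-dimensional local ring $(R/\mathfrak m^s)[u]_{(\mathfrak m,u)}$. By [F, Lemma A.2.7],
$$\ell(H/uH)\ \ge\ \ell(H/uH)-\ell(0:_Hu)=\ell(H_{\mathfrak mR[u]}).$$
This says that $\ell(B^0_n/\mathfrak m^sB^0_n)\ge\ell(B^\eta_n/\mathfrak m^sB^\eta_n)$. Let $s\to\infty$. ∎

Define the cycles
$$\mathcal C(K)=[G^+(K)],\qquad \widetilde{\mathcal C}(K)=[G^{\rm tor}(K)],$$
so that $c_i(K)=m_i(\mathcal C(K))$ and $\tilde c_i(K)=m_i(\widetilde{\mathcal C}(K))$.

Let $A(K)=R[t][K,tS_1]\subset S[t]$, where $\deg t=0$. The coefficient of $t^a$ in $A(K)_n$ is $K^{n-a}S_a$ for $a\le n$, and $S_n$ for $a\ge n$. Hence
$$A(K)/tA(K)=G(K),\qquad A(K)[t^{-1}]=S[t^{\pm1}]. \tag{2}$$

**Lemma 2.2.**

(a) *$\operatorname{Proj}G(K)$ has pure dimension $N$, and $[G(K)]=\sum_{\mathfrak q}\ell(R_{\mathfrak q})\,[G(K(\mathfrak q))]$, summed over the minimal primes of $R$.*

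(b) *No component of $\mathcal C(K)$ is contained in $\operatorname{Proj}(G(K)/G^+(K))$.*

(c) *$\widetilde{\mathcal C}(K)$ is the non-dominant part of $\mathcal C(K)$, and also the non-dominant part of $[G(K)]$.*

*Proof.* (a) The element $t$ is a nonzerodivisor of $A(K)$. By (2), the components of $\operatorname{Proj}A(K)$ are therefore the schemes $\operatorname{Proj}A(K(\mathfrak q))$. They have dimension $N+1$ and multiplicity $\ell(R_{\mathfrak q})$. Intersect with $\{t=0\}$ and use [F, Lemma A.2.7].

(b) We have $G/G^+=R[K]\subset S$. The minimal primes of $R[K]$ are contractions of the primes $\mathfrak qS$. So each component of $\operatorname{Proj}R[K]$ lies over a minimal prime $\mathfrak q$ and has dimension $d+\operatorname{rank}K(\mathfrak q)-1$. If this equals $N$, then $K_{\mathfrak q}=R_{\mathfrak q}^r$ by Nakayama's lemma, and so $G^+_{\mathfrak q}=0$.

(c) By the proof of (b), $[G]-[G^+]$ has only dominant components. Elements of $R$ outside all minimal primes act injectively on $G^+/G^{\rm tor}$, so the same holds for $[G^+]-[G^{\rm tor}]$. Finally, $[G^{\rm tor}]$ has no dominant component. ∎

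## 3. The current $M^g$ as a direct image

For a Hermitian bundle $H$, let $\mathbb P(H)$ be its bundle of lines and $L_H$ the tautological line bundle. Put $\omega_H=dd^c\log|a|^2$, where $a$ is a local frame of $L_H$. We normalize $d^c$ so that $dd^c\log|z|^2=[z=0]$.

Let $f$ be a holomorphic section of $H$ on a reduced pure-dimensional space, not identically zero on any component. Let $\pi$ be the blowup of the ideal of $f$, embedded in $\mathbb P(H)$, with exceptional divisor $D_f$. For $l\ge1$, the generalized Monge–Ampère product
$$[dd^c\log|f|^2]^l=\lim_{\epsilon\to0}\big(dd^c\log(|f|^2+\epsilon)\big)^l$$
exists and satisfies
$$\mathbf 1_{\{f=0\}}[dd^c\log|f|^2]^l=\pi_*\big([D_f]\wedge\omega_H^{l-1}\big). \tag{3}$$
See [ASWY], [AESWY] and [ALNW, §2.1]. The product is $1$ for $l=0$. For $l\geq 1$ it is zero on components where $f\equiv0$.

Let $\xi$ be a tuple generating the maximal ideal at $x$. For a generalized cycle $\mu$ of bidimension $(i,i)$ in the sense of [AESWY], $\operatorname{mult}_x\mu$ is the mass at $x$ of the measure
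$$\lim_{\epsilon\to0}\big(dd^c\log(|\xi|^2+\epsilon)\big)^i\wedge\mu. \tag{4}$$
For positive $\mu$ this is the Lelong number. The currents below are proper direct images of cycles multiplied by Chern forms, so they are generalized cycles.

Let $p\colon\mathbb P(E)\to X$ be the projection and let $\alpha$ be a local frame of $L_E$. By definition [A],
$$M^g=p_*\sum_{j,l\ge0}\mathbf 1_{\{g\alpha=0\}}[dd^c\log|g\alpha|^2]^l\wedge\omega_E^j .$$
Let $X_0$ be the union of the components of $X$ on which $g\equiv0$. Let $D\subset\mathbb P(E)\times_X\mathbb P(F)$ be the exceptional divisor of the blowup of the ideal of $g\alpha$, and let $q$ be its projection to $X$. Then (3) gives, as in [ALNW, Theorem 4.1],
$$M^g_k=p_*\big([p^{-1}X_0]\wedge\omega_E^{k+r-1}\big)+q_*\Big([D]\wedge\sum_{j+l=k+r-2}\omega_E^j\wedge\omega_F^l\Big). \tag{5}$$

Let $\mathcal G$ and $\mathcal G^+$ be the sheaf versions of $G$ and $G^+$ for $\mathcal K\subset\mathcal O(E^*)$. The surjections
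$$\mathcal O(E^*)\to\mathcal G_{1,0}=\mathcal M,\qquad g^*\colon\mathcal O(F^*)\to\mathcal G_{0,1}=\mathcal K$$
make $\mathcal G$ a bigraded quotient of $\operatorname{Sym}(E^*\oplus F^*)$. With its bigrading, $\mathcal G$ defines $D\subset\mathbb P(E)\times_X\mathbb P(F)$. With its total grading, it defines a subspace $Q\subset\mathbb P(E\oplus F)$ of pure dimension $N$.

Let $\mathcal C^g$ be the $N$-cycle of the coherent sheaf on $Q$ associated with $\mathcal G^+$. Let $\rho\colon\mathbb P(E\oplus F)\to X$ be the projection, and let $\omega=\omega_{E\oplus F}$ for the orthogonal sum metric.

**Proposition 3.1.** *For every $g$ and every $k$,*
$$M^g_k=\rho_*\big([\mathcal C^g]\wedge\omega^{k+r-1}\big).$$

*Proof.* Regard $\mathbb P(E)$ and $\mathbb P(F)$ as disjoint subspaces of $\mathbb P(E\oplus F)$, and let $\Omega$ be the complement of their union. The sheaf of $\mathcal G^+$ is the ideal of $Q\cap\mathbb P(F)$ in $Q$, so it equals $\mathcal O_Q$ off $\mathbb P(F)$. By Lemma 2.2(b), no component of $\mathcal C^g$ lies in $\mathbb P(F)$.

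Since $\dim\mathbb P(E)=N$, a component lying in $\mathbb P(E)$ has the form $p^{-1}X'$ for a component $X'$ of $X$. The space $Q\cap\mathbb P(E)$ is defined by $g\alpha=0$, so such a component occurs exactly when $X'\subset X_0$. Its multiplicity is one, because $\mathcal G=\operatorname{Sym}E^*$ at general points of $X_0$. These components give the first term of (5).

For the remaining components, consider the $\mathbb P^1$-bundle and the natural map
$$\tau\colon\mathbb P(L_E\oplus L_F)\to\mathbb P(E)\times_X\mathbb P(F),\qquad \sigma\colon\mathbb P(L_E\oplus L_F)\to\mathbb P(E\oplus F).$$
The map $\sigma$ is an isomorphism over $\Omega$. There it identifies $\tau^{-1}D$ with $Q$, since both are defined by the same bihomogeneous ideal. So the part of $\mathcal C^g$ meeting $\Omega$ is $\sigma_*\tau^*[D]$. By the projection formula, it remains to prove, on the regular part of the support of $D$, that
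$$\tau_*\sigma^*\omega^{m+1}=\sum_{j+l=m}\omega_E^j\wedge\omega_F^l . \tag{6}$$

This is the standard formula for the Segre forms of an orthogonal sum, and we include the computation. For $m=-1$ both sides vanish. For $m\ge0$, fix a point and choose frames $\alpha,\beta$ of $L_E,L_F$ such that $\log|\alpha|^2$ and $\log|\beta|^2$ vanish there together with their differentials. In fibre coordinates $[\lambda:\mu]$,
$$\sigma^*\omega=dd^c\log(|\lambda|^2|\alpha|^2+|\mu|^2|\beta|^2).$$
Along the fibre over the chosen point, this equals
$$\omega_{FS}+\theta\,\omega_E+(1-\theta)\,\omega_F,\qquad \theta=\frac{|\lambda|^2}{|\lambda|^2+|\mu|^2}.$$
The function $\theta$ maps the Fubini–Study measure $\omega_{FS}$ to Lebesgue measure on $[0,1]$. So the left side of (6) is
$$(m+1)\int_0^1\big(\theta\omega_E+(1-\theta)\omega_F\big)^m\,d\theta .$$
Since $\int_0^1\theta^j(1-\theta)^l\,d\theta=j!\,l!/(j+l+1)!$, this equals the right side. ∎

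## 4. Proof of Theorem A

Fix $x\in X$ and put $R=\mathcal O_{X,x}$ and $K=\mathcal K_x$. Trivialize $E$ and $F$ holomorphically on a small neighborhood $U$ of $x$, so that $\mathbb P(E\oplus F)|_U=U\times\mathbb P$. After shrinking $U$, closed subschemes and coherent sheaves on $\mathbb P_R$ define analytic ones on $U\times\mathbb P$.

At points of $\{x\}\times\mathbb P$, the algebraic and analytic local rings are excellent and have the same completion. Hence analytification is exact and preserves dimensions of supports. Moreover, an integral $Y$ of dimension $N$ gives a reduced space $Y^{an}$ of pure dimension $N$. There are two consequences.

- A prime filtration of $G^+(K)$ shows that $\mathcal C^g=\mathcal C(K)^{an}$ over $U$.
- If $Y$ is not contained in the inverse image of a given analytic germ in $(X,x)$, then the intersection has dimension less than $N$, so no component of $Y^{an}$ is contained in that inverse image. Thus taking the part of a cycle over a germ commutes with analytification.

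**Lemma 4.1.** *For every $N$-cycle $\mathcal Z$ on $\mathbb P_R$ and $0\le i\le d$,*
$$\operatorname{mult}_x\rho_*\big([\mathcal Z^{an}]\wedge\omega^{N-i}\big)=m_i(\mathcal Z).$$

*Proof.* By linearity, we may take $\mathcal Z=Y=\operatorname{Proj}B$ with $B$ a domain.

Suppose that $Y$ lies over $\mathfrak m$. Then the current is $\deg Y\cdot[x]$ for $i=0$ and zero for $i>0$. This agrees with Lemma 2.1(a).

Otherwise, $Y^{an}\cap\rho^{-1}(x)$ is nowhere dense in $Y^{an}$. For $i=0$ both sides then vanish, by (P2). For $i\ge1$, blow up $Y^{an}$ along $\xi=(\xi_1,\dots,\xi_e)$. The exceptional divisor is the $(N-1)$-dimensional projective scheme
$$\mathcal E=\operatorname{BiProj}\bigoplus_{n,s}\mathfrak m^sB_n/\mathfrak m^{s+1}B_n\ \subset\ \mathbb P\times\mathbb P^{e-1}.$$
By (4), the projection formula and (3), the multiplicity in question is
$$\int_{[\mathcal E]}\omega_{FS}^{\,i-1}\wedge\omega^{N-i},$$
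where $\omega_{FS}$ comes from $\mathbb P^{e-1}$. The forms $\omega$ and $\omega_{FS}$ represent the two hyperplane classes. So the integral is the coefficient of
$$\frac{s^{i-1}n^{N-i}}{(i-1)!\,(N-i)!}$$
in the Hilbert polynomial $\ell(\mathfrak m^sB_n/\mathfrak m^{s+1}B_n)$ of $\mathcal E$. This polynomial is the first difference in $s$ of $\ell(B_n/\mathfrak m^sB_n)$. Hence the coefficient is $m_i(Y)$. ∎

**Part 1.** Since $k+r-1=N-(d-k)$, Proposition 3.1 and Lemma 4.1 give $\operatorname{mult}_xM^g_k=c_{d-k}(K)$.

For an analytic set $V\subset X$, let $\mathcal C^g_V$ be the part of $\mathcal C^g$ contained in $\rho^{-1}V$. The other components meet $\rho^{-1}V$ in sets of measure zero, so
$$\mathbf 1_VM^g_k=\rho_*\big([\mathcal C^g_V]\wedge\omega^{k+r-1}\big). \tag{7}$$
Over $X\setminus\Sigma$ the sheaf $\mathcal K$ is a subbundle, and $Q$ is the projective bundle $\mathbb P(\ker g\oplus\operatorname{Im}g)$. Therefore a component of $\mathcal C^g$ lies in $\rho^{-1}\Sigma$ exactly when its image is nowhere dense. By Lemma 2.2(c), $\mathcal C^g_\Sigma=\widetilde{\mathcal C}(K)^{an}$ over $U$. Now (7) and Lemma 4.1 give $\operatorname{mult}_x\widetilde M^g_k=\tilde c_{d-k}(K)$.

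**Part 2.** By (7), $\mathbf 1_VM^g_k$ is closed, of order zero and of bidimension $(d-k,d-k)$, and it is supported on $V$. By the support theorem [D, III.2.14], it equals $\lambda[V]$ for a constant $\lambda$.

Take $x\in V$, and let $V'$ be a branch of $V$ at $x$, with prime ideal $\mathfrak p$. Near $x$ we have $\mathbf 1_{V'}M^g_k=\lambda[V']$. Write $\mathcal C(K)=\sum a_lY_l$ and take multiplicities at $x$. By (7), Lemma 4.1 and Lemma 2.1(a),
$$\lambda\,e(R/\mathfrak p)=e(R/\mathfrak p)\sum_{Y_l\text{ lies over }\mathfrak p}a_l\deg (Y_l)_{\mathfrak p}.$$
The localization of $\mathcal C(K)$ at $\mathfrak p$ is $\mathcal C(K_{\mathfrak p})$, by the purity in Lemma 2.2(a). By (P2) over $R_{\mathfrak p}$, the last sum is $c_0(K_{\mathfrak p})=j(K_{\mathfrak p})$.

**Part 3.** By the support theorems [D, §III.2], $M^g_k=0$ for $k<k_0$, and $M^g_{k_0}$ is a linear combination of the components $V$ of $Z$ of codimension $k_0$. For these, $\mathcal M_V$ has finite length, so $j(\mathcal K_V)=e_{BR}(\mathcal M_V)$. Apply part 2. ∎

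## 5. Proof of Theorem B

### Reduction to a domain

By Nakayama's lemma, $W$ is the image in $\operatorname{Spec}R$ of
$$\operatorname{Proj}\big(R[K']/KR[K']\big). \tag{8}$$
In particular, $W$ is closed. As a set, $\operatorname{Proj}R[K']$ is the union of the $\operatorname{Proj}\,(R/\mathfrak q)[K'(\mathfrak q)]$. So $W$ is the union of the corresponding sets $W_{\mathfrak q}$ for the pairs $K(\mathfrak q)\subset K'(\mathfrak q)$.

By Lemma 2.2,
$$\tilde c_i(K)=\sum_{\mathfrak q}\ell(R_{\mathfrak q})\,\tilde c_i(K(\mathfrak q)),$$
and likewise for $K'$. Each $W_{\mathfrak q}$ has dimension at most $w$, and each $w$-dimensional prime of $W$ lies in some $W_{\mathfrak q}$. So parts 1 and 2 follow by summation from the case of a domain. Assume from now on that $R$ is a domain, with fraction field $L$.

### Part 1

If $K$ is a reduction of $K'$, then $A(K')$ is finite over $A(K)$. By (2), the finite $R$-morphism
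$$\nu\colon\operatorname{Proj}A(K')\to\operatorname{Proj}A(K)$$
is birational. Hence $\nu_*\operatorname{div}t=\operatorname{div}t$ [St, Tag 02RT], that is, $\nu_*[G(K')]=[G(K)]$. Taking non-dominant parts gives $\nu_*\widetilde{\mathcal C}(K')=\widetilde{\mathcal C}(K)$.

The coordinate ring of a component $Y'$ of $\widetilde{\mathcal C}(K')$ is a finite graded $G(K)$-module with cycle $\nu_*Y'$. So $m_i(\nu_*Y')=m_i(Y')$ by (P1), and part 1 follows.

### Part 2

We use the commutativity of intersection with two divisors, in the following form ([St, Tag 0AYC]; compare [F, Theorem 2.4]). Let $\mathcal Y$ be an integral scheme of finite type over $R$, and let $t,u$ be nonzero regular functions on it. Then
$$\sum_{Y\not\subset\{t=0\}}\operatorname{ord}_Y(u)\operatorname{div}_Y(t)=\sum_{Y\not\subset\{u=0\}}\operatorname{ord}_Y(t)\operatorname{div}_Y(u)+\sum_{C\subset\{t=u=0\}}\operatorname{div}_C(\varphi_C). \tag{9}$$
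Here $Y$ and $C$ run over prime divisors of $\mathcal Y$, and $\varphi_C$ is a nonzero rational function on $C$, a tame symbol of $t$ and $u$.

We apply this to
$$\mathcal B=R[t,u][K,\ uK',\ tS_1]\subset S[t,u],\qquad \mathcal Y=\operatorname{Proj}\mathcal B,$$
where $\deg t=\deg u=0$. The scheme $\mathcal Y$ is integral of dimension $N+2$. Choose homogeneous coordinates $y,y',z$ mapping to generators of $K$, $uK'$ and $tS_1$ respectively. They embed $\mathcal Y$ in a projective space over $R[t,u]$. All terms of (9) are then $N$-cycles on $\mathbb P_R=\{t=u=0\}$.

**Step 1: the left side of (9).** We have $\mathcal B[t^{-1}]=S[t^{\pm1},u]$. So exactly one prime divisor contributes, and $u$ has order one along it. Its coordinate ring is the image of $\mathcal B$ under $u\mapsto0$, namely $A(K)$. By (2), the left side of (9) is $[G(K)]$, with $\operatorname{Proj}G(K)$ embedded in $\{y'=0\}$.

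**Step 2: the first sum on the right.** We have $\mathcal B[u^{-1}]=A(K')[u^{\pm1}]$, and therefore
$$(\mathcal B/t\mathcal B)[u^{-1}]\cong G(K')[u^{\pm1}]. \tag{10}$$
So the prime divisors contributing to this sum correspond bijectively to the components of $[G(K')]$. Corresponding components have the same multiplicity and lie over the same prime.

Write $\widetilde{\mathcal C}(K')=\sum a_lY'_l$, and let $Y_l\subset\mathcal Y$ correspond to $Y'_l$. Let $B_l$ and $B'_l$ be their coordinate rings. Then $\operatorname{div}_{Y_l}(u)=[B_l/uB_l]$, and (10) gives $B_l^\eta\cong B'_l\otimes_RR(u)$. By Lemma 2.1(c),
$$m_i\Big(\sum_la_l\operatorname{div}_{Y_l}(u)\Big)\ \ge\ \sum_la_l\,m_i(Y_l')=\tilde c_i(K')\qquad\text{for all }i. \tag{11}$$

**Step 3: the dominant components.** Since the generic ranks agree, $K$ and $K'$ span the same subspace of $L^r$. Choose a basis $T'_1,\dots,T'_r$ of $L^r$ whose first $r_0$ elements span this subspace. Then
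$$\mathcal B\otimes_RL=L[t,u][T'_1,\dots,T'_{r_0},\,tT'_{r_0+1},\dots,tT'_r]$$
is a polynomial ring in $r$ variables over $L[t,u]$.

So $\operatorname{div}t$ has exactly one dominant component $\Gamma$. It has multiplicity one and is not contained in $\{u=0\}$. Moreover, $\operatorname{div}_\Gamma(u)$ and $[G(K)]$ have the same dominant part, namely the closure of $\{t=u=0\}\subset\mathcal Y\otimes_R L$ with multiplicity one.

Let $\Theta\ge0$ be the non-dominant part of $\operatorname{div}_\Gamma(u)$. Cancelling the common dominant component in (9), we get
$$\widetilde{\mathcal C}(K)=\Theta+\sum_la_l\operatorname{div}_{Y_l}(u)+\sum_C\operatorname{div}_C(\varphi_C). \tag{12}$$

**Step 4: every $C$ lies over a prime in $W$.** If $\mathfrak p\notin W$, then for some $n$,
$$(uK'_{\mathfrak p})^{n+1}=uK_{\mathfrak p}(uK'_{\mathfrak p})^n\subset u\mathcal B_{\mathfrak p}.$$
So the coordinates $y'$ are nilpotent in $\mathcal B_{\mathfrak p}/(t,u)$. Also, $\mathcal B/(t,u,y')$ is a quotient of $A(K)/tA(K)=G(K)$. This proves:

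$(*)$ *Every point of $\mathcal Y\cap\{t=u=0\}$ over $\operatorname{Spec}R\setminus W$ belongs to $\operatorname{Proj}G(K)$.*

Each $C$ has dimension $N+1$, whereas $\operatorname{Proj}G(K)$ has dimension $N$. So $C$ lies over a prime in $W$, and Lemma 2.1(b) gives
$$m_i(\operatorname{div}_C\varphi_C)=0\qquad\text{for }i\ge w. \tag{13}$$

**Step 5: $\Theta$ has a component lying over each $\mathfrak p\in W$ with $\dim R/\mathfrak p=w$.** The homogeneous ideal of $\Gamma$ is $\mathcal B\cap t(\mathcal B\otimes_RL)$. It is killed by the map $\mathcal B\to S[u]$, $t\mapsto0$, whose image is $\mathcal H=R[u][K,uK']$. Hence $\operatorname{Proj}\mathcal H\subset\Gamma$.

The coefficient of $u^j$ in $\mathcal H_n$ is $K^{n-j}K'^{\,j}$ for $j\le n$, and $K'^{\,n}$ for $j\ge n$. For $n\geq1$, only the coefficient of $u^n$ survives modulo $u\mathcal H_n+K\mathcal H_{n-1}$, and it becomes $K'^{\,n}/KK'^{\,n-1}$. Thus
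$$\mathcal H/(u,K)\mathcal H\cong R[K']/KR[K'],$$
and this algebra is generated by the images of the coordinates $y'$.

By (8), there is therefore a point of $\Gamma\cap\{u=0\}$ over $\mathfrak p$ that is not in $\{y'=0\}$. Let $\Theta_0$ be an irreducible component of $\Gamma\cap\{u=0\}$ through this point. By Krull's principal ideal theorem, it occurs in $\operatorname{div}_\Gamma(u)$.

This component is not contained in $\operatorname{Proj}G(K)\subset\{y'=0\}$. By $(*)$, it lies over some $\mathfrak p'\in W$, and $\mathfrak p'\subset\mathfrak p$. Since $\dim R/\mathfrak p=\dim W$, we get $\mathfrak p'=\mathfrak p$. Finally, $\mathfrak p\neq(0)$ because the generic ranks agree. So $\Theta_0$ is a component of $\Theta$.

**Conclusion.** Apply $m_i$ to (12) for $i\ge w$. By (11) and (13),
$$\tilde c_i(K)\ge\tilde c_i(K')+m_i(\Theta).$$
We have $m_i(\Theta)\ge0$ by (P1). By Step 5 and Lemma 2.1(a),
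$$m_w(\Theta)\ge\sum_{\mathfrak p\in W,\ \dim R/\mathfrak p=w}e(R/\mathfrak p).$$
This proves part 2.

The final assertions of the theorem follow from parts 1 and 2. Indeed, a reduction has the same generic ranks as the larger module, because over a field a subspace has no proper reduction. If $K$ has full rank, then so does $K'$, and $\tilde c_i=c_i$ for both. ∎

## 6. Proof of Corollary C, and sharpness

*Proof of Corollary C.* Put $K=\operatorname{Im}g_x^*$ and $K'=\operatorname{Im}h_x^*=K+\operatorname{Im}(g')^*_x$. Regard their elements as functions on the total space of $E$ that are linear on the fibres.

By homogeneity, condition 1 is equivalent to the same estimate near the point $(x,0)\in E$. By the growth criterion for integral dependence [LT], this holds if and only if the ideal $K\mathcal O_{E,(x,0)}$ is a reduction of $K'\mathcal O_{E,(x,0)}$. Comparing Taylor components of degree $n+1$ in the fibre variables, this is equivalent to $K'^{\,n+1}=KK'^{\,n}$ for some $n$. Now apply Theorem B and part 1 of Theorem A. ∎

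**Example 6.1 (the $c_i$ do not detect reductions without full rank).** Let $R=\mathbb C\{x,y\}$ and
$$I=(x^2,xy^2)\subset J=(x^2,y^2),\qquad K=I\oplus0\ \subset\ K'=J\oplus0\ \subset R^2 .$$
Both modules have rank one, and $\operatorname{ht}KS=1$. Since $\sqrt I\ne\sqrt J$, the module $K$ is not a reduction of $K'$. Here $W=\{x=0\}$.

Decomposing according to the monomials in $T_1,T_2$ gives
$$G^+(K)_n\cong\bigoplus_{b=0}^{n-1}\Big(I^b\oplus(I^b/I^{b+1})^{\oplus(n-b)}\Big),$$
and likewise for $K'$ and $J$. For $s\ge4$, counting monomials gives the following lengths.

| $\mathfrak a$ | $\ell(\mathfrak a^b/\mathfrak m^s\mathfrak a^b)$ | $\ell\big(\mathfrak a^b/(\mathfrak a^{b+1}+\mathfrak m^s\mathfrak a^b)\big)$ |
|---|---|---|
| $I$ | $s(s+1)/2+sb$ | $s+4b+2$ |
| $J$ | $s(s+1)/2+2sb-b$ | $4b+4$ |

In both cases the leading form in (1) is $\tfrac23n^3+sn^2+\tfrac12s^2n$. Hence
$$(c_0,c_1,c_2)=(4,2,1)\qquad\text{for both }K\text{ and }K'.$$
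This contradicts the converse asserted in [CP1, Theorem 1.5]. It is a module counterpart of the observation of Cid-Ruiz, Polini and Ulrich [CPU] that polar-Segre multiplicities of ideals do not detect integral dependence.

The torsion submodules consist of the summands $\mathfrak a^b/\mathfrak a^{b+1}$. So
$$(\tilde c_0,\tilde c_1,\tilde c_2)=(4,1,0)\ \text{ for }K,\qquad (\tilde c_0,\tilde c_1,\tilde c_2)=(4,0,0)\ \text{ for }K'.$$
The corrected numbers distinguish the two modules, and the lower bound for $\tilde c_w(K)$ in Theorem B is attained.

**Example 6.2 (the range $i\ge w$ cannot be enlarged).** For $(x^2)\subset(x^2,y)$ in $\mathbb C\{x,y\}$ we have $w=1$, while $c_0((x^2))=0<2=c_0((x^2,y))$.
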